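# A short proof of Bellis's resolvent estimate for non-self-adjoint magnetic Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellis proved a resolvent estimate for $(hD-A)^2+V$, with $V$ complex, in an unbounded parabolic neighbourhood of the imaginary axis. We give an elementary proof. A single dilation removes both $h$ and the spectral parameter from the problem, and the remaining inequality follows from three integrations by parts. No pseudodifferential calculus, partition of unity or geometry of level sets is used. The proof works for every $h>0$ and every $C^1$ magnetic potential, and it needs no derivatives of $\operatorname{Re}V$.

## 1. Introduction

Let $D=-i\nabla$ and $h>0$. On $L^2(\mathbb R^n)$ consider
$$
P=(hD-A)^2+V_1+iV_2,
$$
where $A$, $V_1$, $V_2$ are real. All operators in this paper have their maximal domains: $\operatorname{Dom}P=\{u\in L^2: Pu\in L^2\}$, with $Pu$ taken in the sense of distributions. We write $|f''|$ for the operator norm of the Hessian of $f$.

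**Theorem.** *Let $A\in C^1(\mathbb R^n;\mathbb R^n)$, $V_1\in L^\infty_{\rm loc}(\mathbb R^n;\mathbb R)$ and $V_2\in C^2(\mathbb R^n;\mathbb R)$. Suppose that, for some $T\ge0$ and $B\ge1$,*
$$
V_1\ge0,\qquad |V_2''|\le B,\qquad |V_2|-T\le B\big(V_1+|\nabla V_2|^2\big).\tag{1}
$$
*There is $c\in(0,\frac12]$, depending only on $n$ and $B$, with the following property. If $h>0$ and $z\in\mathbb C$ satisfy*
$$
|z|\ge T+h,\qquad \operatorname{Re}z\le c\,h^{2/3}(|z|-T)^{1/3},
$$
*then $P-z:\operatorname{Dom}P\to L^2$ is bijective and*
$$
\|(P-z)^{-1}\|\le c^{-1}h^{-2/3}(|z|-T)^{-1/3}.\tag{2}
$$

### The previously known result

Bellis proved (2) in [1, Theorem 1.1], after treating the case $A=0$ in [2]. Besides (1), he assumes that $A$ and $V=V_1+iV_2$ are smooth, that $A'$ is bounded, and that
$$
\partial^\gamma V=O(1),\qquad \partial^\gamma A=O(\langle x\rangle^{-1})\qquad\text{for all }|\gamma|\ge2.
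$$
His conclusion is that for each $K>1$ there are $C_0,h_0\in(0,1]$ and $M\ge2$ such that the resolvent exists and is $O\big(h^{-2/3}(|z|-T)^{-1/3}\big)$ whenever
$$
0<h\le h_0,\qquad |z|\ge KT+Mh,\qquad \operatorname{Re}z\le C_0h^{2/3}(|z|-T)^{1/3}.
$$
The Theorem contains this statement in full: take $C_0=c$, $h_0=1$ and $M=2$, for any $K$.

The proof in [1] is the only earlier one I know. It truncates the magnetic potential in phase space and constructs a phase-space weight. It then uses the Wick and Weyl calculi, the Calderón–Vaillancourt theorem and a sharp Gårding inequality. A further pseudodifferential argument extends the estimate to the maximal domain.

### What is new

The main contribution is the proof. We show that one global dilation, depending on $h$ and $z$, reduces the Theorem to a lemma with no small or large parameter. The exponents in (2) come entirely from this dilation. The lemma can therefore be proved by crude estimates, whose losses affect only the constant $c$.

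As by-products, the restriction to small $h$, the factor $K$, the growth conditions on $A$ and the bounds on derivatives of $V_1$ all disappear. Apart from calculus and basic Hilbert space theory, the only fact we quote is local regularity for the Laplacian: if $\Delta u\in H^s_{\rm loc}$, then $u\in H^{s+2}_{\rm loc}$.

### Related work and credit

The integrations by parts below are a simple case of Kohn's commutator method. It was adapted to Schrödinger operators by Helffer and Mohamed [3], and to complex potentials by Almog, Helffer and Pan [4] and by Helffer and Nourrigat [5, §2]. The device of dividing the potential by a weight built from its derivatives comes from these works. In [5] the coefficients are smooth, the real part of the potential is a sum of squares, and the derivatives of the magnetic field are controlled. That paper also combines Kohn's estimate with local dilations and a partition of unity to prove maximal inequalities.

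For $-h^2\Delta+iV_2$ on bounded domains, Coti Zelati and Gallay [6] obtain resolvent bounds from a regularized sign multiplier and a thinness property of the level sets of $V_2$. Arnaiz, Bony and Michel [7] develop this approach further. These results do not cover the Theorem.

The cutoff argument in Step 3 below is the classical one of Wienholtz; see [8, §2]. No result of [1]–[8] is used in our proof.

## 2. Reduction to a lemma without parameters

**Lemma.** *Let $B\ge1$. Let $a\in C^1(\mathbb R^n;\mathbb R^n)$, $U\in L^\infty_{\rm loc}(\mathbb R^n;\mathbb R)$ and $W\in C^2(\mathbb R^n;\mathbb R)$ satisfy*
$$
U\ge0,\qquad |W''|\le B,\qquad U+|W|+|\nabla W|^2\ge\frac1{2B}.\tag{3}
$$
*Then $L=(D-a)^2+U+iW$ is a bijection from its maximal domain onto $L^2$, and $\|L^{-1}\|\le N$, where $N\ge1$ depends only on $n$ and $B$.*

**Proof of the Theorem, given the Lemma.** Take $c=1/(2N)$. Write $z=\alpha+i\beta$ and $\alpha_\pm=\max(\pm\alpha,0)$, and set
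$$
y=|z|-T,\qquad \mu=h^{2/3}y^{1/3},\qquad \ell=h\mu^{-1/2}.
$$
The assumptions on $z$ give $h\le\mu\le y$ and $\alpha_+\le c\mu$.

The unitary dilation $u(x)\mapsto\ell^{n/2}u(\ell x)$ transforms $P-z$ into $\mu\,(L-\alpha_+/\mu)$, and maps maximal domain onto maximal domain. Here
$$
a(x)=\frac{A(\ell x)}{\mu^{1/2}},\qquad U(x)=\frac{V_1(\ell x)+\alpha_-}{\mu},\qquad W(x)=\frac{V_2(\ell x)-\beta}{\mu}.
$$

We check (3). Clearly $U\ge0$. Since $\ell^2=h^2/\mu$ and $\mu^3=h^2y$,
$$
|\nabla W(x)|^2=\frac{|(\nabla V_2)(\ell x)|^2}{y},\qquad |W''(x)|=\frac{h^2}{\mu^2}\,|V_2''(\ell x)|\le B.
$$
Now use $\alpha_+\le y/2$, the triangle inequality, (1) and $\mu\le y$, in that order. With $V_2$ evaluated at $\ell x$, we get
$$
\begin{aligned}
\frac y2\le |z|-T-\alpha_+
&\le \alpha_-+|V_2-\beta|+\big(|V_2|-T\big)\\
&\le B\mu U+\mu|W|+By|\nabla W|^2\\
&\le By\big(U+|W|+|\nabla W|^2\big).
\end{aligned}
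$$
Thus (3) holds, and the Lemma gives $\|L^{-1}\|\le N$. Since $0\le\alpha_+/\mu\le1/(2N)$, the Neumann series shows that $L-\alpha_+/\mu$ has an inverse of norm at most $2N$. Hence $P-z$ is bijective and $\|(P-z)^{-1}\|\le2N/\mu$, which is (2). ∎

## 3. Proof of the Lemma

Below, $C$ denotes various constants depending only on $n$ and $B$. Put $\Pi=D-a$ and $\langle f,g\rangle=\int f\bar g$.

We use two identities, valid for $u\in H^2_{\rm loc}$. First, since $a$ is real,
$$
\nabla|u|^2=-2\operatorname{Im}(\bar u\,\Pi u).\tag{4}
$$
Second, let $\psi\in C^1$ be real, with $\psi u$ compactly supported. Since $\Pi(\psi u)=\psi\,\Pi u-iu\nabla\psi$, integration by parts gives
$$
\langle Lu,\psi u\rangle=\int\psi\,\Big(|\Pi u|^2+(U+iW)|u|^2\Big)+i\int\bar u\,\nabla\psi\cdot\Pi u.\tag{5}
$$

### Step 1. Pointwise bounds

Define
$$
m=\big(1+W^2+|\nabla W|^2\big)^{1/2},\qquad \phi=\frac Wm,\qquad X=\frac{\nabla W}{m}.
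$$
These are $C^1$, with $m\ge1$, $|\phi|\le1$ and $|X|\le1$. Differentiating,
$$
\nabla m=WX+W''X,\qquad \nabla\phi=X-\phi\,\frac{\nabla m}{m},\qquad
\operatorname{div}(\phi X)=|X|^2+\phi\,\frac{\Delta W-2X\cdot\nabla m}{m}.
$$
The first formula gives $|\nabla m|\le Cm$. The other two then give
$$
|\nabla\phi|\le C,\qquad |X|^2\le\operatorname{div}(\phi X)+C|\phi|.\tag{6}
$$
Dividing the last inequality of (3) by $m^2$ gives $m^{-2}\le2B(U+|\phi|+|X|^2)$. Therefore
$$
1=m^{-2}+\phi^2+|X|^2\le3B\big(U+|\phi|+|X|^2\big).\tag{7}
$$

### Step 2. The lower bound

We claim that
$$
\|u\|\le N\|Lu\|\tag{8}
$$
for all compactly supported $u\in H^2$, with $N=N(n,B)\ge1$. We may assume that $\|u\|=1$ and $\varepsilon:=\|Lu\|\le1$. We integrate each of the three terms on the right of (7) against $|u|^2$.

*The term $U$.* The real part of (5), with $\psi=1$, gives
$$
\|\Pi u\|^2+\int U|u|^2\le\varepsilon.
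$$

*The term $|\phi|$.* Since $\phi^2\le\phi W$, the imaginary part of (5), with $\psi=\phi$, gives
$$
\|\phi u\|^2\le\int\phi W|u|^2\le\varepsilon+C\|\Pi u\|\le C\varepsilon^{1/2}.
$$
Hence $\int|\phi|\,|u|^2\le\|\phi u\|\le C\varepsilon^{1/4}$.

*The term $|X|^2$.* By (6), an integration by parts, and (4),
$$
\int|X|^2|u|^2\le-\int\phi X\cdot\nabla|u|^2+C\int|\phi|\,|u|^2\le2\|\Pi u\|+C\varepsilon^{1/4}\le C\varepsilon^{1/4}.
$$

Inserting these three bounds in (7) yields $1=\|u\|^2\le C\varepsilon^{1/4}$. This proves (8).

### Step 3. The maximal domain and surjectivity

For $u\in L^2$, the distribution $Lu$ is
$$
Lu=-\Delta u+2i\operatorname{div}(au)+\big(|a|^2-i\operatorname{div}a+U+iW\big)u.
$$
It depends continuously on $u\in L^2$, so $L$ is closed on its maximal domain.

Let $u\in\operatorname{Dom}L$. The formula shows that $\Delta u\in H^{-1}_{\rm loc}$, so $u\in H^1_{\rm loc}$. It then shows that $\Delta u\in L^2_{\rm loc}$, so $u\in H^2_{\rm loc}$.

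Fix $\chi\in C_c^\infty(\mathbb R^n;[0,1])$ equal to $1$ near $0$, and put $\chi_R(x)=\chi(x/R)$. The real part of (5), with $\psi=\chi_R^2$, gives
$$
\|\chi_R\Pi u\|^2\le\|Lu\|\,\|u\|+2\|u\nabla\chi_R\|\,\|\chi_R\Pi u\|.
$$
Thus $\|\chi_R\Pi u\|$ stays bounded as $R\to\infty$, and $\Pi u\in L^2$. It follows that
$$
L(\chi_Ru)=\chi_RLu-2i\nabla\chi_R\cdot\Pi u-(\Delta\chi_R)u\longrightarrow Lu\quad\text{in }L^2.
$$
Applying (8) to $\chi_Ru$ and letting $R\to\infty$, we obtain (8) for every $u\in\operatorname{Dom}L$. So $L$ is injective, and its range is closed because $L$ is closed.

Finally, let $v\in L^2$ be orthogonal to the range. Testing against $L\varphi$ for $\varphi\in C_c^\infty$ gives $(\Pi^2+U-iW)v=0$ in the sense of distributions. Conditions (3) are unchanged when $W$ is replaced by $-W$, so the injectivity just proved gives $v=0$. Hence $L$ is onto, and $\|L^{-1}\|\le N$. ∎

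## 4. Two remarks

**1. A condition of the form $|z|-T\gtrsim h$ is necessary.** Take $A=0$, $V_1=V_2=0$, $T=0$ and $z<0$. Then $\|(P-z)^{-1}\|=1/|z|$, so (2) forces $|z|\ge c^{3/2}h$.

**2. The potential $V_2$ may grow faster than quadratically.** The proof of the Lemma uses the Hessian bound only in the form $|W''|\le Cm$. Suppose that $h\le1$, and weaken the second condition in (1) to $|V_2''|\le B(1+|\nabla V_2|)$. In Section 2 we have $h^2\mu^{-2}y^{1/2}=h^{2/3}y^{-1/6}\le h^{1/2}\le1$, and hence
$$
|W''|\le B(1+|\nabla W|)\le2Bm.
$$
So the Theorem remains true for $0<h\le1$ under the weaker condition. For example, it covers $V_2(x)=x^3$ on $\mathbb R$, with $T=1$.
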